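\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\oM}{\overline{M}}
\newcommand{\oEff}{\overline{\Eff}}
\numberwithin{equation}{section}

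\begin{document}

\title[A blown-up toric surface with non-polyhedral effective cone]
{One blown-up toric surface with non-polyhedral\\ effective cone in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castravet, Laface, Tevelev and Ugaglia proved that, in any characteristic,
blowing up a general point of a projective toric surface can produce a
non-polyhedral pseudo-effective cone. We give a short proof of their theorem
that needs no computer and uses the same surface in all characteristics.
The blow-up has Picard number $3$, the least possible, and the function
$y^2(x-1)^4/\bigl(x(y-1)^4\bigr)$ maps it to $\bP^1$ with irreducible fibers.
The same example recovers their result that the pseudo-effective cone of
$\oM_{0,n}$ is not polyhedral for $n\ge10$.
\end{abstract}

\maketitle

\section{Introduction}

The effective cone of a projective toric variety $\bP$ is spanned by finitely
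many torus-invariant divisors. This finiteness can be destroyed by a single
blow-up. Write $\Bl_e\bP$ for the blow-up at the identity $e$ of the torus.
The main theorem of Castravet, Laface, Tevelev and Ugaglia
\cite[Theorem~1.1]{CLTU} asserts that in each characteristic there are
projective toric surfaces $\bP$ for which the pseudo-effective cone
$\oEff(\Bl_e\bP)$ is not polyhedral. We prove it in the following more
precise form.

\begin{theorem}\label{main}
Let $\bP_\Delta$ be the projective toric surface of the quadrilateral $\Delta$
with vertices
\[
(3,0),\quad (0,2),\quad (-1,0),\quad (0,-2).
\]
Over an algebraically closed field of any characteristic, the cone
$\oEff(\Bl_e\bP_\Delta)$ is not polyhedral.
\end{theorem}

The diagonals of $\Delta$ are the Newton polygons of
\[
f=x^{-1}(x-1)^4\qquad\text{and}\qquad g=y^{-2}(y-1)^4,
\]
and $f/g$ is a morphism from $\Bl_e\bP_\Delta$ to $\bP^1$. Two of its fibers
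are supported on the curves $x=1$ and $y=1$. Every other fiber has Newton
polygon $\Delta$, and is irreducible because $\Delta$ is not a Minkowski sum of
smaller lattice polygons (\S\ref{sec:quad}). By the Hodge index theorem, a
fibered surface with Picard number at least $3$ and no reducible fiber cannot
have a polyhedral pseudo-effective cone (\S\ref{sec:cones}). This is the entire
argument. It also gives infinitely many other examples, including smooth ones
(Remarks~\ref{family} and~\ref{smooth}).

The proof in \cite{CLTU} starts from a curve $C$ of arithmetic genus one with
$C^2=0$. In characteristic $0$ it suffices that the normal bundle of $C$ has
infinite order, and the polygons giving such curves are called Lang--Trotter
polygons. In characteristic $p$ the order is always finite, and the authors use
the log minimal model program, root sublattices of $E_8$ and calculations in
Magma. One heptagon covers all $p\notin\{2,3,5,7,11,19,71\}$. Each remaining
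prime is treated with a polygon of its own, by factoring the members of a pencil
on a computer. The idea of detecting non-polyhedrality by counting components of
fibers comes from that last step: our Lemma~\ref{criterion} is a special case of
\cite[Proposition~2.3 and Remark~2.4]{CLTU}, and we include a direct proof.
The irreducibility test by Newton polygons is due to Ostrowski and Gao, see
\cite{Gao}. Our contribution is a pencil to which both apply by inspection,
whatever the field.

The surface $\Bl_e\bP_\Delta$ has Picard number $3$. This is optimal, since
closed convex cones in a plane are polyhedral. We know of no earlier example of
Picard number $3$, nor of one shown to work in all characteristics at once.
Pratt \cite{Pratt} and Khurmi \cite{Khurmi} proved that Lang--Trotter triangles
and quadrilaterals, respectively, do not exist. Our $\Delta$ lies outside the
class of good polygons \cite[Definition~4.3]{CLTU} to which those results refer,
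because the relevant curve is required there to be alone in its linear system,
whereas ours moves in a pencil.

\medskip

Much of the interest in blown-up toric varieties comes from the moduli space
$\oM_{0,n}$ of stable pointed rational curves. Castravet and Tevelev \cite{CT}
used them to show that $\oM_{0,n}$ is not a Mori Dream Space for large $n$ in
characteristic $0$. In \S\ref{sec:moduli} we apply their method to $\Delta$ and
obtain the second theorem of \cite{CLTU}.

\begin{theorem}\label{moduli}
Over an algebraically closed field of any characteristic,
$\oEff(\oM_{0,n})$ is not polyhedral for $n\ge10$.
\end{theorem}

This bound is no longer the best known. By different methods, Mullane
\cite{Mullane} has reached $n\ge8$, and Braun \cite{Braun} has settled $n=7$ in
all characteristics. We include Theorem~\ref{moduli} to show that the simpler
example loses nothing in this application.

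\setcounter{tocdepth}{1}
\tableofcontents

\section{Effective cones of fibered surfaces}\label{sec:cones}

Throughout, the ground field $k$ is algebraically closed, with no restriction on
the characteristic. For a normal projective $\bQ$-factorial variety $X$, let
$\Num^1(X)_\bR$ be the space of $\bR$-divisors modulo numerical equivalence and
let $\rho(X)$ be its dimension. Classes of effective divisors generate a convex
cone $\Eff(X)$ with closure $\oEff(X)$. A convex cone is \emph{polyhedral} if it
has finitely many generators.

We use two standard facts when $X$ is a surface. Both reduce to the smooth case
by pulling back to a resolution. First, a nef class $z$ has $z^2\ge0$. Second, the
Hodge index theorem shows that for a non-zero class $F$ with $F^2=0$,
\begin{equation}\label{hodge}
z\cdot F=0,\quad z\notin\bR F\qquad\Longrightarrow\qquad z^2<0.
\end{equation}

\begin{lemma}\label{criterion}
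Let $X$ be a normal projective $\bQ$-factorial surface with $\rho(X)\ge3$.
Suppose there is a surjective morphism $X\to\bP^1$ such that every fiber has
irreducible support. Then $\oEff(X)$ is not polyhedral.
\end{lemma}

\begin{proof}
The class $F$ of a fiber is non-zero and nef, and $F^2=0$.

We claim that every $z\in\oEff(X)$ with $z\cdot F=0$ lies in $\bR F$. By
\eqref{hodge}, it is enough to show that $z$ is nef. Let $R$ be an irreducible
curve. If $R^2\ge0$, then $R$ is nef and $z\cdot R\ge0$. If $R^2<0$, then $R$ is
not the support of a fiber, so $F\cdot R>0$. An effective divisor $Z$ in which
$R$ has coefficient $c$ satisfies $Z\cdot R\ge cR^2$ and
$Z\cdot F\ge c\,(F\cdot R)$. Therefore
\[
(F\cdot R)(Z\cdot R)\ \ge\ R^2\,(Z\cdot F).
\]
This inequality is linear in $Z$, so it holds on all of $\oEff(X)$. For $Z=z$ it
gives $z\cdot R\ge0$, which proves the claim.

As $\rho(X)\ge3$, we can choose a class $G\notin\bR F$ with $G\cdot F=0$. Suppose
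that $z_1,\dots,z_s$ generate $\oEff(X)$. By the claim, for each $i$ either
$F\cdot z_i>0$ or $F\cdot z_i=G\cdot z_i=0$. Hence, for small $t>0$, the class
$F+tG$ is non-negative on every $z_i$, and so it is nef. But
$(F+tG)^2=t^2G^2<0$ by \eqref{hodge}, a contradiction.
\end{proof}

\section{A quadrilateral and its diagonals}\label{sec:quad}

\begin{notation}\label{setup}
Let $\Delta$ be as in Theorem~\ref{main}, see Figure~\ref{kite}. Its edge
vectors, in counterclockwise order, are
\begin{equation}\label{edges}
(-3,2),\quad(-1,-2),\quad(1,-2),\quad(3,2).
\end{equation}
They are primitive, and no two of them are opposite.

We recall the usual description of $\bP_\Delta$ (see \cite{CLS}). It is the
closure of the torus $\bG_m^2$ in the projective space whose homogeneous
coordinates are the monomials $x^iy^j$ with $(i,j)\in\Delta\cap\bZ^2$. It is
normal and $\bQ$-factorial, of Picard number $4-2=2$. The complement of the torus
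is the union of four curves $D_1,\dots,D_4$, one for each edge. Since the edges
are primitive, each $D_i$ is a coordinate line: it is defined by the vanishing of
all coordinates except the two given by the endpoints of its edge.

Let $X=\Bl_e\bP_\Delta$, where $e=(1,1)$, and let $E$ be the exceptional curve.
Then $X$ is a normal projective $\bQ$-factorial surface with $\rho(X)=3$. Put
\begin{align*}
f&=x^{-1}(x-1)^4=x^3-4x^2+6x-4+x^{-1},\\
g&=y^{-2}(y-1)^4=y^2-4y+6-4y^{-1}+y^{-2}.
\end{align*}
All exponents lie in $\Delta$, so $f$ and $g$ are linear forms in the homogeneous
coordinates.
\end{notation}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=.7]
\foreach \i in {-1,...,3} \foreach \j in {-2,...,2}
  \fill[gray] (\i,\j) circle (1.3pt);
\draw[thick] (3,0)--(0,2)--(-1,0)--(0,-2)--cycle;
\draw[dashed] (-1,0)--(3,0) (0,-2)--(0,2);
\node[right] at (3,0) {$x^3$};
\node[left] at (-1,0) {$x^{-1}$};
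\node[above] at (0,2) {$y^2$};
\node[below] at (0,-2) {$y^{-2}$};
\end{tikzpicture}
\caption{The polygon $\Delta$, with the Newton polygons of $f$ and $g$ dashed}
\label{kite}
\end{figure}

\begin{lemma}\label{irreducible}
For every $[\lambda:\mu]\in\bP^1$, the zero set of $\lambda f+\mu g$ in $\bG_m^2$
is an irreducible curve.
\end{lemma}

\begin{proof}
If $\lambda\mu=0$, the zero set is $\{x=1\}$ or $\{y=1\}$. Otherwise the four
vertices of $\Delta$ occur in $\lambda f+\mu g$ with the non-zero coefficients
$\lambda,\mu,\lambda,\mu$, so its Newton polygon is $\Delta$.

Suppose that $\lambda f+\mu g=h_1h_2$ in $k[x^{\pm1},y^{\pm1}]$ and that neither
factor is a unit. Then $\Delta$ is the Minkowski sum of the Newton polygons
$\Delta_1$, $\Delta_2$ of the factors, and neither of these is a point. Each edge
vector of $\Delta$ is the sum of the edge vectors of $\Delta_1$ and $\Delta_2$
pointing in its direction, and the $\Delta_i$ have no other edges. (A segment is
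regarded as a polygon with two opposite edges.) The vectors \eqref{edges} are
primitive, so each of them belongs to exactly one $\Delta_i$. They are thus
divided into two non-empty sets, each with sum zero. These sets must be two pairs
of opposite vectors, but \eqref{edges} contains no such pair.
\end{proof}

\begin{proposition}\label{fibration}
The rational function $\varphi=f/g$ is a surjective morphism $X\to\bP^1$, and
every fiber of $\varphi$ has irreducible support.
\end{proposition}

\begin{proof}
The only common zero of $f$ and $g$ in the torus is $e$. Near $E$ we write
\[
\varphi=\frac{y^2}{x}\left(\frac{x-1}{y-1}\right)^4.
\]
The factor $y^2/x$ is a unit, equal to $1$ on $E$. The ratio $(x-1)/(y-1)$ is a
morphism to $\bP^1$ near $E$ and restricts to a coordinate on $E$. So $\varphi$
is defined along $E$ and is not constant on it.

Each edge of $\Delta$ joins a vertex on the horizontal axis to a vertex on the
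vertical axis. Hence $f$ and $g$ restrict to the two homogeneous coordinates of
the line $D_i$. So $\varphi$ is defined along each $D_i$ and is not constant on
it.

It follows that $\varphi$ is a surjective morphism and that no fiber contains $E$
or any $D_i$. A fiber has pure dimension one, so its support is the closure of its
intersection with $\bG_m^2\setminus\{e\}$. This intersection is irreducible by
Lemma~\ref{irreducible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{criterion} to the morphism of Proposition~\ref{fibration}.
\end{proof}

\begin{remark}\label{family}
The polygon $\Delta$ is the first of an infinite sequence. For $d\ge2$, take the
quadrilateral with vertices $(2d-1,0)$, $(0,d)$, $(-1,0)$, $(0,-d)$ and put
\[
f=x^{-1}(x-1)^{2d},\qquad g=y^{-d}(y-1)^{2d}.
\]
The edge vectors $(\pm(2d-1),d)$ and $(\pm1,-d)$ are primitive and no two are
opposite, so the same proof applies in every characteristic. The normal fans are
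pairwise non-isomorphic, since the largest multiplicity of a cone is $2d(2d-1)$.
\end{remark}

\begin{remark}\label{smooth}
Let $\bP$ be a projective toric surface whose fan refines that of $\bP_\Delta$,
for example a toric resolution. Push-forward maps $\Eff(\Bl_e\bP)$ onto
$\Eff(X)$. A linear image of a polyhedral cone is polyhedral, and in particular
closed. Hence $\oEff(\Bl_e\bP)$ is not polyhedral either.
\end{remark}

\section{On the pseudo-effective cone of $\oM_{0,n}$}\label{sec:moduli}

The passage from $\oM_{0,n}$ to a blown-up toric surface, by projecting a lattice
along pairs of opposite rays, is due to Castravet and Tevelev
\cite[Proposition~3.1]{CT} and is also the route taken in \cite{CLTU}. We prove
the part that we need directly, in terms of Laurent polynomials.

Let $N$ be a lattice with dual $M$ and torus $T$. For a non-zero Laurent
polynomial $h=\sum_{u\in M}c_u\chi^u$ and $v\in N$, put
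$\ord_vh=\min\{\langle u,v\rangle : c_u\ne0\}$. Let $\mult_eh$ be the order of
vanishing of $h$ at the identity of $T$.

\begin{definition}
Given a tuple $V=(v_1,\dots,v_r)$ of vectors in $N$, let $S(V)$ be the set of
$(a_1,\dots,a_r,m)\in\bZ^{r+1}$ such that some non-zero Laurent polynomial $h$
satisfies
\begin{equation}\label{witness}
\ord_{v_i}h\ge-a_i\quad(i=1,\dots,r),\qquad \mult_eh\ge m.
\end{equation}
Let $\cK(V)\subseteq\bR^{r+1}$ be the closure of the convex cone generated by
$S(V)$.
\end{definition}

Multiplying polynomials shows that $S(V)$ is a semigroup. Therefore the positive
multiples of its elements are dense in $\cK(V)$.

\begin{lemma}\label{projection}
Let $N=\bZ^2\oplus\bZ^s$ and let $w_1,\dots,w_s$ be the standard basis of the
second summand. Let $v_1,\dots,v_r\in N$ have projections
$\bar v_1,\dots,\bar v_r\in\bZ^2$, and put
\[
V=(v_1,\dots,v_r,\,w_1,\dots,w_s,\,-w_1,\dots,-w_s),\qquad
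\bar V=(\bar v_1,\dots,\bar v_r).
\]
Then $\cK(\bar V)=\{(a,m) : (a,0,0,m)\in\cK(V)\}$. In particular, if $\cK(V)$ is
polyhedral, then so is $\cK(\bar V)$.
\end{lemma}

\begin{proof}
Let $x,y,z_1,\dots,z_s$ be the coordinates on $T$. Viewing a Laurent polynomial in
$x,y$ as a function on $T$ gives the inclusion $\subseteq$.

Conversely, take $(a,b,c,m)\in S(V)$ and a polynomial $h$ as in \eqref{witness}.
The exponents of $z_j$ in $h$ lie between $-b_j$ and $c_j$, so we can expand
\[
z_1^{b_1}\cdots z_s^{b_s}\,h=
\sum_{0\le\alpha_j\le b_j+c_j}
h_\alpha(x,y)\,(z_1-1)^{\alpha_1}\cdots(z_s-1)^{\alpha_s}.
\]
Choose $\alpha$ with $h_\alpha\neq0$ and set $\delta=\sum_j(|b_j|+|c_j|)$. Then
$\mult_eh_\alpha\ge m-\sum_j\alpha_j\ge m-\delta$. Every exponent $u$ of
$h_\alpha$ is the projection of an exponent $(u,u')$ of $h$, and
$\sum_j|u'_j|\le\delta$. Hence $\ord_{\bar v_i}h_\alpha\ge-a_i-C\delta$, where $C$
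is the largest absolute value of a coordinate of $v_1,\dots,v_r$. Thus the map
\[
(a,b,c,m)\longmapsto(a_1+C\delta,\dots,a_r+C\delta,\,m-\delta)
\]
sends $S(V)$ into $S(\bar V)$. It is continuous and commutes with multiplication
by positive scalars, so it sends $\cK(V)$ into $\cK(\bar V)$. Taking $b=c=0$
gives the inclusion $\supseteq$.
\end{proof}

\begin{notation}\label{kapranov}
Let $n\ge5$. We use Kapranov's description of $\oM_{0,n}$, which is valid in any
characteristic (\cite[Theorem~4.3.3]{Kapranov}; see also \cite[\S6]{Hassett}).
There is a morphism $\kappa\colon\oM_{0,n}\to\bP^{n-3}$ that blows up $n-1$ points
in linearly general position and then, in order of increasing dimension, the
proper transforms of all linear subspaces of codimension at least $2$ spanned by
them. In particular, linear and numerical equivalence of divisors on $\oM_{0,n}$
coincide.

We take these points to be the $n-2$ coordinate points and $e=[1:\dots:1]$. The
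lattice $N$ of the torus $T\subset\bP^{n-3}$ is generated by
$\eps_1,\dots,\eps_{n-2}$ with the single relation $\sum\eps_i=0$. For a
non-empty proper subset $I\subset\{1,\dots,n-2\}$, put
$\eps_I=\sum_{i\in I}\eps_i$. Note that $-\eps_I=\eps_{I^c}$. The valuation
$\ord_{\eps_I}$ is the order of vanishing along the coordinate subspace
$\{x_i=0 : i\in I\}$. So it is the valuation of a prime divisor
$B_I\subset\oM_{0,n}$: an exceptional divisor if $|I|\ge2$, and the proper
transform of a coordinate hyperplane if $|I|=1$. Likewise, $\mult_e$ is the
valuation of the exceptional divisor $B_e$ over $e$.
\end{notation}

\begin{lemma}\label{pushforward}
Let $V=(\eps_{I_1},\dots,\eps_{I_r})$, where the subsets $I_i$ are distinct.
If $\oEff(\oM_{0,n})$ is polyhedral, then so is $\cK(V)$.
\end{lemma}

\begin{proof}
Taking $h$ to be a monomial, we see that $\cK(V)$ contains the linear subspace
\[
L=\{(\langle u,\eps_{I_1}\rangle,\dots,\langle u,\eps_{I_r}\rangle,0)
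 : u\in M_\bR\}.
\]
For a divisor $D$ on $\oM_{0,n}$, choose a rational function $h$ whose divisor on
$T$ is $(\kappa_*D)|_T$. It is unique up to multiplication by a scalar and a
monomial. Let $a_i$ and $-m$ be the coefficients of $B_{I_i}$ and $B_e$ in
$D-\dv(h)$. The class of $(a,m)$ modulo $L$ is independent of $h$, additive in
$D$, and zero if $D$ is principal. We obtain a linear map
\[
\Phi\colon\Num^1(\oM_{0,n})_\bR\longrightarrow\bR^{r+1}/L.
\]
If $D$ is effective, then $h$ is a Laurent polynomial satisfying \eqref{witness},
so $(a,m)\in S(V)$. Conversely, let $(a,m)$ and $h$ satisfy \eqref{witness}, and
let $\Gamma$ be the proper transform on $\oM_{0,n}$ of the divisor of $h$ on $T$.
Then $\Phi$ takes the effective divisor
\[
\Gamma+\sum_i(a_i+\ord_{\eps_{I_i}}h)\,B_{I_i}+(\mult_eh-m)\,B_e
\]
to the class of $(a,m)$. Hence $\cK(V)/L$ is the closure of
$\Phi(\oEff(\oM_{0,n}))$. If $\oEff(\oM_{0,n})$ is polyhedral, then this image is
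polyhedral and closed, and its preimage $\cK(V)$ is polyhedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
Let $n\ge10$. Define $\pi\colon N\to\bZ^2$ by sending $\eps_1,\dots,\eps_8$ to the
columns of the matrix
\[
\left[\begin{array}{rrrrrrrr}
1&0&0&-1&0&0&1&-1\\
0&1&-1&1&-2&2&0&-1
\end{array}\right]
\]
and $\eps_j$ to $0$ for $j\ge9$. This is well defined because the columns add up
to zero. Writing $\eps_{23}$ for $\eps_{\{2,3\}}$ and so on, let $w_1,\dots,w_s$
be the vectors
\[
\eps_{23},\quad\eps_{134},\quad\eps_{1245},\quad\eps_{56},\quad\eps_{347},
\qquad\eps_j\quad(9\le j\le n-2).
\]
They lie in the kernel of $\pi$. The list $\eps_1,\eps_2,w_1,\dots,w_s$ is
obtained from the basis $(\eps_i)_{i\ne8}$ of $N$ by a unitriangular matrix. So it
is a basis, and it identifies $\pi$ with the projection
$\bZ^2\oplus\bZ^s\to\bZ^2$. Let $v_1,\dots,v_4$ be the vectors
\[
\eps_{127},\quad\eps_{137},\quad\eps_{2468},\quad\eps_{3458}.
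\]
Their images under $\pi$ form the tuple
\[
\bar V=\bigl((2,1),\ (2,-1),\ (-2,3),\ (-2,-3)\bigr).
\]
By \eqref{edges}, these are the primitive inner normals of $\Delta$. We number the
curves $D_i\subset X$ accordingly.

Suppose that $\oEff(\oM_{0,n})$ is polyhedral. The $v_i$ and $\pm w_j$ are
distinct vectors of the form $\eps_I$, so $\cK(\bar V)$ is polyhedral by
Lemmas~\ref{pushforward} and~\ref{projection}. The curves $D_1,\dots,D_4,E$
generate $\Cl(X)$, and the divisor $\sum a_iD_i-mE$ has a non-zero section exactly
when $(a,m)\in S(\bar V)$. Thus $\oEff(X)$ is the closure of a linear image of
$\cK(\bar V)$, and is therefore polyhedral. This contradicts Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{CLTU23}

\bibitem[Bra26]{Braun}
L.~Braun, \emph{The moduli space of stable rational curves with seven marked
points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[CLS11]{CLS}
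D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric varieties}, Graduate
Studies in Mathematics, vol.~124, Amer. Math. Soc., Providence, RI, 2011.

\bibitem[CLTU23]{CLTU}
A.-M.~Castravet, A.~Laface, J.~Tevelev, and L.~Ugaglia, \emph{Blown-up toric
surfaces with non-polyhedral effective cone}, J. Reine Angew. Math.
\textbf{800} (2023), 1--44; arXiv:2009.14298.

\bibitem[CT15]{CT}
A.-M.~Castravet and J.~Tevelev, \emph{$\oM_{0,n}$ is not a Mori dream space},
Duke Math. J. \textbf{164} (2015), no.~8, 1641--1667.

\bibitem[Gao01]{Gao}
S.~Gao, \emph{Absolute irreducibility of polynomials via Newton polytopes},
J. Algebra \textbf{237} (2001), no.~2, 501--520.

\bibitem[Has03]{Hassett}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves},
Adv. Math. \textbf{173} (2003), no.~2, 316--352.

\bibitem[Kap93]{Kapranov}
M.~M.~Kapranov, \emph{Chow quotients of Grassmannians. I}, I.~M.~Gel'fand
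Seminar, Adv. Soviet Math., vol.~16, Part~2, Amer. Math. Soc., Providence, RI,
1993, 29--110.

\bibitem[Khu24]{Khurmi}
A.~Khurmi, \emph{Toric elliptic pairs with Picard number three},
arXiv:2410.15301.

\bibitem[Mul25]{Mullane}
S.~Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli of
pointed stable curves}, arXiv:2510.25044.

\bibitem[Pra22]{Pratt}
E.~Pratt, \emph{On the geometry of elliptic pairs}, arXiv:2204.02971.

\end{thebibliography}

\end{document}
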